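\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Succinct Boolean Matrix-Vector Multiplication\\ with Fewer than $n^{3/2}$ Cell Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Kamma and Larsen [STOC'18] gave a cell probe data structure for Boolean
matrix-vector multiplication with query time and redundancy $\tilde O(n^{3/2})$. They also
proved that this trade-off is essentially optimal when the matrix is stored verbatim. We
show that $n^{3/2}$ is nevertheless not the cell probe complexity of the problem. Every
$n\times n$ Boolean matrix can be stored in $n^2+1$ bits so that any query is answered by
probing $n^{3/2}/2^{\Omega(\sqrt{\lg n})}$ bits. The same query time is possible with the
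matrix stored verbatim and $n^{3/2+\varepsilon}$ additional bits, for any fixed
$\varepsilon>0$. For query vectors with at most $n^{1-\varepsilon}$ ones we obtain query
time $n^{3/2-\Omega(\varepsilon)}$. Our query algorithms never return a wrong answer, and
for vector-matrix-vector queries they are deterministic.
\end{abstract}

\section{Introduction}
In the Boolean matrix-vector problem we preprocess a matrix $M\in\{0,1\}^{n\times n}$. A
query is a vector $v\in\{0,1\}^n$, and the answer is $Mv$, with OR as addition and AND as
multiplication. The problem owes much of its importance to the Online Matrix-Vector (OMV)
conjecture of Henzinger et al.~\cite{HKNS}. The conjecture asserts that $n$ such queries,
arriving one by one, require $n^{3-o(1)}$ time, and it yields conditional lower bounds for
many dynamic problems.

Unconditional lower bounds are usually proved in Yao's cell probe model~\cite{Yao}, where a
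query pays only for the $w$-bit memory cells it reads. Larsen and Williams~\cite{LW}
discovered that the conjecture fails in this model, as $O(n^{7/4}/\sqrt w)$ probes per query
suffice. Chakraborty, Kamma and Larsen~\cite{CKL} lowered this to $O(n^{3/2}\sqrt w\lg n)$
with a randomized query algorithm, and asked for the cell probe complexity of the problem.
To our knowledge, $\tilde O(n^{3/2})$ has remained the best published bound for
$w=\Theta(\lg n)$, even with polynomial space. We improve it by more than any
polylogarithmic factor.

\paragraph{Succinct Data Structures.}
A data structure occupying $n^2+r$ bits has \emph{redundancy} $r$. It is \emph{systematic}
if it consists of $M$ itself and $r$ further bits. The data structure of~\cite{CKL} is
systematic, with $r=O(n^{3/2}(\sqrt w+\lg n/\sqrt w))$. The same paper shows that a
systematic data structure probing $t$ entries of $M$ needs $tr=\Omega(n^3)$ when
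$n\le r\le n^2/4$, and $t=\Omega(n^2)$ when $r<n$.

\paragraph{The $n^{3/2}$ Barrier.}
Both earlier data structures store a list of nearly empty submatrices, and every query reads
the whole list. By the lower bound just quoted, a systematic data structure that reads all
its redundant bits must read $\Omega(n^{3/2})$ bits in total. To do better, it has to store
more than $n^{3/2}$ bits and use only a small part of them in each query.

Other cell probe work on matrix-vector multiplication concerns lower bounds over finite
fields~\cite{CGL,CKLM,NR}. In models that charge for computation, faster algorithms are
known for structured matrices~\cite{ABM} and for hinted variants of OMV~\cite{AV}. These
results do not improve the bound of~\cite{CKL} for general Boolean matrices.

\subsection{Our Results}
We count probed \emph{bits}, so our bounds hold for every word size. We say that a data
structure has \emph{query time} $t$ if, with at most $t$ probes,
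\begin{itemize}
\item a randomized algorithm, given $v$, returns $Mv$ with probability at least $1-1/n$ and
otherwise reports failure; and
\item a deterministic algorithm, given $u$ and $v$, returns the Boolean product
$u^{\intercal}Mv$.
\end{itemize}
Our main result improves both the query time and the redundancy of~\cite{CKL}.

\begin{theorem}\label{thm:main}
Every $M\in\{0,1\}^{n\times n}$ has a data structure of $n^2+1$ bits with query time
$n^{3/2}/2^{\Omega(\sqrt{\lg n})}$.
\end{theorem}

This data structure is necessarily non-systematic, since a systematic one of the same size
needs $\Omega(n^2)$ probes. The gain in query time, however, is already possible in the
systematic model.

\begin{theorem}\label{thm:sys}
There is a constant $c>0$ such that for every $2\le S\le 2^{c\sqrt{\lg n}}$, every
$M\in\{0,1\}^{n\times n}$ has a systematic data structure with redundancy
$n^{3/2}\,2^{O(\lg^2(S\lg n))}$ and query time $O(n^{3/2}/S)$.
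\end{theorem}

In particular, redundancy $n^{3/2+\varepsilon}$ allows query time
$n^{3/2}/2^{\Omega(\sqrt{\varepsilon\lg n})}$ for every fixed $0<\varepsilon<1$. The saving
becomes polynomial as soon as the query vector is polynomially sparse.

\begin{theorem}\label{thm:sparse}
Fix $0<\varepsilon<1$. If $v$ is promised to have at most $n^{1-\varepsilon}$ ones, then
$n^2+1$ bits suffice for query time $n^{3/2-\Omega(\varepsilon)}$.
\end{theorem}

We do not obtain a polynomial saving for all vectors, and the exact complexity of the
problem remains open. Only one step of our proof stands in the way of such a saving, as we
explain at the end of Section~\ref{sec:ub}.

\paragraph{Techniques.}
As in~\cite{LW,CKL}, we store nearly empty submatrices, but we store too many to read them
all. Each row and column has a \emph{label} saying which of them it meets. Where the stored
submatrices overlap heavily, a query needs only a few label bits. Where they overlap little,
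the labels admit a lossy compression, in the spirit of the graph container method of
Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}. The compression overlooks a fixed
set of slightly more than $n^{3/2}$ ones (Section~\ref{sec:red}). We store these ones in
lists, of which each query reads a small fraction (Section~\ref{sec:tiles}). The lists come
from a covering theorem of Kelley and Lyu~\cite{KL}. That theorem builds on~\cite{KM,KLM},
whose methods were applied to Boolean matrix multiplication in~\cite{AFKLM}.

\section{Preliminaries}
\paragraph{Notations.}
We write $[n]=\{1,\dots,n\}$ and $\lg=\log_2$, and $\tilde O$ hides a factor $\lg^{O(1)}n$.
An \emph{entry} is an element of $[n]^2$, and we identify $M$ with its set of $1$-entries.
A \emph{rectangle} is a set $U\times V\subseteq[n]^2$. The \emph{section} of
$Q\subseteq[n]^2$ at row $i$ is $\{j:(i,j)\in Q\}$, and similarly for columns.

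Throughout, $n$ is large and $S$ is a power of two with $\lg^{c_1}n\le S\le n^{1/c_2}$, for
large absolute constants $c_1,c_2$. Thus every $\tilde O(1)$ factor below is at most $S$, and
every $S^{O(1)}$ factor is at most $n^{1/10}$. Computation is free, so an object whose
definition depends only on known data costs no probes. Among several such objects we always
take the lexicographically first.

\paragraph{Two Known Theorems.}
Besides the usual Chernoff and Hoeffding bounds, we use the following.

\begin{theorem}[Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}]\label{thm:read}
Let $Y$ be a sum of at most $L$ indicators. Suppose that the indicators are functions of
independent random variables, each of which influences at most $k$ indicators. Then
$\Pr[|Y-\mathbb EY|\ge y]\le 2\exp(-2y^2/(kL))$ for all $y>0$.
\end{theorem}

A \emph{slice function} on a finite set $\Omega=X\times Y\times Z$ is the product of an
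indicator depending on one coordinate and an indicator depending on the other two.

\begin{theorem}[{Kelley and Lyu~\cite[Theorem 1.2]{KL}}]\label{thm:KL}
Let $F(x,y,z)=f(x,y)g(x,z)h(y,z)$, where $f,g,h$ are indicators, and suppose that
$\mathbb E F\le2^{-d}$ under the uniform distribution on $\Omega$. Then $F\le F'$ pointwise,
where $F'$ is a sum of at most $2^{O(d)}\lg|\Omega|$ slice functions and
$\mathbb EF'\le 2^{-\Omega(\sqrt d)}\lg|\Omega|$.
\end{theorem}

\paragraph{Light Rectangles.}
A rectangle $x$ is \emph{light} if $|M\cap x|\le3n\lg n$. A \emph{lister} of cost $t$ is a
data structure with a deterministic algorithm that, given a rectangle $x$, probes at most $t$
bits and either returns $M\cap x$ or fails. It may fail only if $x$ is not light.

\begin{lemma}\label{lem:lister}
A lister of cost $t$ gives query time $O(t\lg n)$.
\end{lemma}
\begin{proof}
For $u^\intercal Mv$, run the lister on the product of the supports of $u$ and $v$. If it
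fails, the answer is $1$.

For $Mv$, let $V_0$ be the support of $v$, and obtain $V_{k+1}$ by keeping each element of
$V_k$ independently with probability $1/2$. Put $h=\lceil3\lg n\rceil$ and $U=[n]$. For
$k=h,\dots,0$, list the ones in $U\times V_k$ and delete their rows from $U$. If no call
fails, the final $U$ is the set of zeros of $Mv$. The set $V_h$ is nonempty with probability
at most $n^{-2}$. A row with more than $3\lg n$ ones in $V_k$ has none in $V_{k+1}$ with
probability at most $n^{-3}$. Hence all calls are on light rectangles, except with
probability $(h+1)/n^2\le1/n$.
\end{proof}

The next lemma is the greedy argument behind~\cite{LW,CKL}.

\begin{lemma}\label{lem:patch}
For every $W\subseteq[n]^2$ and $t>0$ there is a list of at most $|W|/t$ light rectangles
such that every light rectangle has at most $t$ entries of $W$ outside their union.
\end{lemma}
\begin{proof}
As long as some light rectangle violates the conclusion, add it to the list. Each step
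covers more than $t$ new entries of $W$.
\end{proof}

We call this list a \emph{$t$-patch} of $W$. We store each of its rectangles together with
the ones it contains, in $O(n\lg^2n)$ bits. In particular, if $K\ge S$ and $|W|=O(n^2/K^3)$,
then an $(n^{3/2}/K)$-patch of $W$ takes $O(n^{3/2}/K)$ bits.

\paragraph{Candidates.}
Our lister starts by reading an $(S^2n^{3/2})$-patch of $[n]^2$, which takes $O(n^{3/2}/S)$
bits. Let $G$ be the set of entries outside the rectangles of this patch. We call its
elements \emph{candidates}. From now on the algorithm knows $G$, and it knows $M$ outside
$G$. A rectangle is \emph{admissible} if it contains at most $S^2n^{3/2}$ candidates. Every
light rectangle is admissible.

One side of a rectangle can be rounded to a set with a short description.

\begin{lemma}\label{lem:round}
For $1\le\Delta\le n$ there is a family of $2^{O((n/\Delta)\lg^2n)}$ sets of rows, depending
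only on $G$ and $\Delta$, with the following property. If $U\times V$ has at most $g$
candidates, then some member $U^*$ satisfies
\[
|U\setminus U^*|\le g/\Delta\qquad\text{and}\qquad|G\cap(U^*\times V)|\le4n\Delta .
\]
The same holds for columns.
\end{lemma}
\begin{proof}
Sample $V_0\subseteq V$ at rate $p=\min\{1,12\ln n/\Delta\}$, and let $U^*$ be the set of
rows with at most $2p\Delta$ candidates in the columns $V_0$. By the Chernoff and Markov
inequalities, there is a choice with $|V_0|\le2pn$ for which $U^*$ contains every row with at
most $\Delta$ candidates in $V$, and no row with more than $4\Delta$. This gives both bounds,
and $U^*$ is determined by $V_0$.
\end{proof}

\section{Reduction to a Sparse Matrix}\label{sec:red}
In this section we show how to certify that most candidates of a light rectangle are zeros,
unless they belong to a small set $H$ that does not depend on the query. For now we assume
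that the query lies in a \emph{frame}, a rectangle with few candidates and a short
description. Section~\ref{sec:ub} removes this assumption.

\begin{proposition}\label{prop:core}
There is an absolute integer $C$ with the following property. Let $K\ge S$ be a power of two
with $K^C\le n^{1/10}$. Let $\mathcal F$ be a family of at most $2^{n/K^C}$ rectangles, the
frames, which is determined by $G$. Suppose that each frame has at most $Kn^{3/2}$ candidates.

Then there are a set $H\subseteq M\cap G$ with $|H|\le K^Cn^{3/2}$ and a table of
$K^Cn^{3/2}$ bits such that, given a rectangle $x$ contained in a frame, $O(n^{3/2}/K)$
deterministic probes produce a set $Z\subseteq G\cap x$ with $Z\cap M\subseteq H$. If $x$ is
light, then $|(G\cap x)\setminus Z|\le2n^{3/2}/K$.
\end{proposition}

We work at three scales. Put $\gamma_0=1$, and for $\ell=1,2,3$ let
\[
\rho_\ell=\gamma_{\ell-1}^4/K^6,\qquad \eta_\ell=\rho_\ell/K^4,\qquad
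\gamma_\ell=\eta_\ell^{31}.
\]
Finally let $L=1/\gamma_3$. These are powers of $K$ whose exponents do not depend on $C$, and
neither do the exponents written $O(1)$ in this section. Note that $\gamma_\ell L$ and
$\rho_\ell L$ are positive integers, and that $\gamma_2^4L\ge32K^2$.

\subsection{Two Lemmas on Set Systems}
The first lemma separates sets that overlap little from sets that concentrate in a few
places.

\begin{lemma}\label{lem:sort}
Let $\gamma\in\{\gamma_1,\gamma_2,\gamma_3\}$. There is a deterministic rule that receives at
most $L$ subsets of $[n]$, one at a time, and declares each \emph{spread} or
\emph{clustered} on arrival, so that in the end:
\begin{enumerate}
\item[(a)] At most $L^3$ elements lie in $2\gamma L\lceil\lg n\rceil$ or more spread sets.
\item[(b)] There are $O(\lg^2n)$ sets $\Gamma$, each of size at least $L^2$, such that every
clustered set contains at least a $\gamma/2$ fraction of one of them.
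\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le h\le\lceil\lg n\rceil$, let $\Gamma_h$ be the set of elements lying in at least
$2\gamma Lh$ spread sets so far. Declare a new set $P$ clustered if
$|P\cap\Gamma_h|\ge\max\{L^2,\gamma|\Gamma_h|\}$ for some $h$, and spread otherwise.

An element of $\Gamma_{h+1}$ belongs to at least $2\gamma L$ spread sets that arrived when it
was already in $\Gamma_h$. The sets $\Gamma_h$ only grow, so in the end
$2\gamma L|\Gamma_{h+1}|\le L\max\{L^2,\gamma|\Gamma_h|\}$. Hence
$|\Gamma_{h+1}|\le\max\{L^3,|\Gamma_h|/2\}$, which gives (a). For (b), take for every $h$ and
every power of two $y\ge L^2$ the last version of $\Gamma_h$ with size in $[y,2y)$, if there
is one.
\end{proof}

The second lemma is the lossy compression. It replaces a set $b$ by a cheaply described set
$b'$ that contains most of $b$. With few exceptions, test sets that nearly avoid $b$ still
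nearly avoid $b'$.

\begin{lemma}\label{lem:compress}
Let $1/\eta\ge2$ be an integer with $\eta^{10}L\ge\lg n$. Let $(z_j)_{j\in J}$ be at most $n$
subsets of a set $A$ of size $a$, with $|z_j|\le L$. Call $j$ and $j'$ (possibly equal)
\emph{twins} if $|z_j\cap z_{j'}|>\eta^{10}L/\lg n$, and suppose that every index has at most
$L^3$ twins. Then for every $b\subseteq A$ there is a set $b'\subseteq A$, computable from
$(z_j)_{j\in J}$ and a message of $O((1+a/L)\lg n)$ bits, such that
\begin{enumerate}
\item[(a)] $|b\setminus b'|=O(\eta a)$; and
\item[(b)] at most $L^2a/\eta^4$ indices $j$ have both $|z_j\cap b|\le\eta^2L$ and
$|z_j\cap b'|\ge2\eta L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Lambda=L^3/\eta^3$ and $X=\Lambda a/(\eta L)=L^2a/\eta^4$, and let
$N=\{j:|z_j\cap b|\le\eta^2L\}$. We build $F\subseteq N$ greedily, writing $f(s)$ for the
number of $j\in F$ with $s\in z_j$. While some $j\in N\setminus F$ has at least $\eta L$
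elements $s\in z_j$ with $f(s)<\Lambda$, add $j$ to $F$. Each step increases
$\sum_s\min\{f(s),\Lambda\}$ by at least $\eta L$, so $|F|\le X$. In the end,
\begin{equation}\label{eq:cover}
|\{s\in z_j:f(s)<\Lambda\}|<\eta L\qquad\text{for all }j\in N\setminus F.
\end{equation}
Also $\sum_{s\in b}f(s)\le\eta^2LX=\eta\Lambda a$, so at most $4\eta a$ elements of $b$ have
$f(s)>\Lambda/4$.

\emph{A short description of $f$.}
Let $q=\eta^2/\Lambda$ and $\phi(y)=1-(1-q)^y$. For $\sigma\subseteq J$ write
$z_\sigma=\bigcup_{j\in\sigma}z_j$. A set $F'\subseteq J$, with counting function $f'$
defined like $f$, \emph{fits} $\sigma$ if $|F'|\le X$ and
\[
\Big|\,|z_j\cap z_\sigma|-\sum_{s\in z_j}\phi(f'(s))\Big|\le2\eta^5L
\qquad\text{for every $j$ with no twin in }\sigma.
\]
We claim that $F$ fits some $\sigma$ with $|\sigma|\le2qX=2\eta a/L$. Sample
$\sigma\subseteq F$ at rate $q$. The size bound holds with probability at least $1/2$. Let
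$Y_j$ count the elements of $z_j$ that lie in $z_{j'}$ for some $j'\in\sigma$ that is not a
twin of $j$. If $j$ has no twin in $\sigma$, then $Y_j=|z_j\cap z_\sigma|$. Ignoring twins
changes the probability that a given element is covered by at most $qL^3=\eta^5$. So
$\mathbb EY_j$ is within $\eta^5L$ of $\sum_{s\in z_j}\phi(f(s))$. Each non-twin influences
at most $\eta^{10}L/\lg n$ summands of $Y_j$, so Theorem~\ref{thm:read} gives
$\Pr[|Y_j-\mathbb EY_j|\ge\eta^5L]\le2/n^2$. A union bound proves the claim.

The message begins with $\sigma$, and the decoder takes the first $F'$ that fits $\sigma$.
Write $\psi(s)=\phi(f(s))-\phi(f'(s))$. Then $|\sum_{s\in z_j}\psi(s)|$ is at most $4\eta^5L$
if $j$ has no twin in $\sigma$. It is at most $L$ for the other indices, of which there are
at most $|\sigma|L^3$. Therefore
\begin{align*}
\sum_{s\in A}(f(s)-f'(s))\psi(s)
&=\sum_{j\in J}(\mathbf 1_F(j)-\mathbf 1_{F'}(j))\sum_{s\in z_j}\psi(s)\\
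&\le8\eta^5LX+|\sigma|L^4\le10\eta^4\Lambda a.
\end{align*}
Every term on the left is nonnegative, because $\phi$ is increasing. Call $s$
\emph{misplaced} if $f(s)\ge\Lambda$ and $f'(s)<\Lambda/2$, or if $f(s)\le\Lambda/4$ and
$f'(s)\ge\Lambda/2$. The derivative of $\phi$ is at least $q/2$ on $[0,\Lambda]$, so a
misplaced element contributes at least $(\Lambda/4)(q\Lambda/8)=\eta^2\Lambda/32$. Hence at
most $320\eta^2a$ elements are misplaced.

\emph{Correcting the errors.}
Start with $b'=\{s:f'(s)<\Lambda/2\}$. While some $z_j$ contains at least $\eta L$ elements
$s\in b'$ with $f(s)\ge\Lambda$, remove all of $z_j$ from $b'$ and append $j$ to the message.
Each step removes at least $\eta L$ misplaced elements. So there are at most $320\eta a/L$
steps, and they remove at most $320\eta a$ elements in total. The message has the stated
length, and $|b\setminus b'|\le4\eta a+320\eta^2a+320\eta a$. By~\eqref{eq:cover}, every
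$j\in N\setminus F$ now has $|z_j\cap b'|<2\eta L$. Since $|F|\le X$, this proves (b).
\end{proof}

\subsection{Preprocessing}
\paragraph{Choosing the samples.}
For a rectangle $x$ contained in a frame, let $Q(x)$ be the set of candidates in the first
such frame. We choose light rectangles $x_s=U_s\times V_s$ for $s=1,\dots,m$, each contained
in a frame, and call them \emph{samples}. Along the way we define sets $Q_s$. An entry is
\emph{full} once it lies in $L$ of these sets, and $Q_s$ consists of the entries of $Q(x_s)$
that are not full when $x_s$ is chosen. An \emph{incidence} is a pair $(e,s)$ with
$e\in Q_s$. It is \emph{genuine} if $e\in x_s$. Every entry has at most $L$ incidences.

Fix an entry $e=(i,j)$ and a scale $\ell$. As the incidences $(e,s)$ appear, feed the
sections of $Q_s$ at row $i$ to the rule of Lemma~\ref{lem:sort} with $\gamma=\gamma_\ell$.
If the section is declared spread, we say that $(e,s)$ is \emph{row-spread at scale $\ell$}.
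Define \emph{column-spread} in the same way, using the sections at column $j$. The sets $Q_s$
and these declarations depend only on $G$ and the frames of the samples.

A query $x$ \emph{exposes} row $i$ in sample $s$ if $Q(x)\cap Q_s$ has at least $K^2L$
entries in row $i$, and likewise for columns. An incidence $((i,j),s)$ is
\emph{$\ell$-usable} for $x$ if both of the following hold:
\begin{itemize}
\item it is row-spread at scale $\ell$, or $x$ exposes row $i$ in sample $s$;
\item it is column-spread at scale $\ell$, or $x$ exposes column $j$ in sample $s$.
\end{itemize}
An entry of $G\cap x$ is \emph{served} for $x$ if it is full, or if for some $\ell$ it has at
least $\rho_\ell L$ genuine incidences that are $\ell$-usable for $x$.

The samples are chosen greedily. As long as some light rectangle contained in a frame has
more than $n^{3/2}/K$ unserved candidates, it becomes the next sample.

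\begin{claim}\label{clm:m}
The process stops with $m\le L\sqrt n/K^4$ samples and at most $n^2/K^3$ full entries.
\end{claim}
\begin{proof}
Consider any finite initial part of the process and fix an entry $e$. We bound the number of
times $s$ at which $e$ is an unserved candidate of the newly chosen $x_s$. At each such time,
$(e,s)$ becomes a genuine incidence. Its \emph{row level} is the least scale at which it is
not row-spread, or $\infty$ if there is none. If this level is finite,
Lemma~\ref{lem:sort}(b) at that scale assigns a set $\Gamma$ to it. Define the column level
and a set $\Gamma'$ in the same way. The two levels and the assigned sets divide the times
into $O(\lg^4n)$ classes.

Take a class of $N$ times, and choose $\ell\in\{1,2,3\}$ different from both of its levels.
Put $\gamma=\gamma_{\ell-1}$. If the row level exceeds $\ell$, all incidences of the class
are row-spread at scale $\ell$. Otherwise, each of their row sections contains at least a
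$\gamma/2$ fraction of $\Gamma$. The same alternative holds for columns. On a side whose
level exceeds $\ell$, regard the assigned set and all sections as one common point. Then the
product of the two sections at time $s$ covers at least a $\gamma^2/4$ fraction of
$\Gamma\times\Gamma'$.

By Cauchy--Schwarz, the products at times $s$ and $s'$ share on average at least a
$\gamma^4/16$ fraction of $\Gamma\times\Gamma'$. So at least $\gamma^4N^2/32$ ordered pairs
$(s,s')$ share at least a $\gamma^4/32$ fraction. Consider such a pair with $s'<s$. On each
side whose level is below $\ell$, the two sections have at least $\gamma^4L^2/32\ge K^2L$
common elements. As $Q_s\subseteq Q(x_s)$, the incidence $(e,s')$ is $\ell$-usable for $x_s$.
But $e$ was unserved for $x_s$, so each $s$ has at most $\rho_\ell L-1$ such predecessors.
Counting both orders and the diagonal, we get
\[
\gamma^4N^2/32\le2\rho_\ell LN,\qquad\text{that is,}\qquad N\le64L/K^6 .
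\]
Summing over the classes, $e$ is unserved at most $L/K^5$ times. Hence
$mn^{3/2}/K\le n^2L/K^5$. The number of full entries is at most $mKn^{3/2}/L\le n^2/K^3$.
\end{proof}

\paragraph{Compressing the labels.}
The \emph{label} of row $i$ is the $m$-bit string recording which sets $U_s$ contain $i$.
Column labels are defined from the sets $V_s$. A query can afford to read the frames of all
samples, but not all labels. The next lemma gives a substitute for the labels on spread
incidences. It also holds with rows and columns exchanged.

\begin{lemma}\label{lem:relabel}
Fix a scale $\ell$ and $\eta\in\{\eta_\ell,\eta_\ell^3\}$. Let $T$ be a set of incidences
that are column-spread at scale $\ell$. Suppose that a decoder knows $Q_1,\dots,Q_m$, and can
determine the incidences of $T$ in any row from the label of that row. Then a message of
$O(n^{3/2}/K)$ bits lets it compute sets $V_1',\dots,V_m'$ such that:
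\begin{enumerate}
\item[(a)] Only $\tilde O(\eta Ln^2)$ incidences $((i,j),s)$ have $j\in V_s\setminus V_s'$.
\item[(b)] Apart from $K^{O(1)}n^{3/2}$ \emph{exceptional} entries, every $e=(i,j)$ satisfies
the following. If at most $\eta^2L$ incidences $(e,s)\in T$ have $j\in V_s$, then only
$\tilde O(\eta L)$ incidences $(e,s)\in T$ have $j\in V_s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a column $j$ and a power of two $y\le n$, let $A$ be the set of $s$ for which the section
of $Q_s$ at column $j$ has size in $[y,2y)$. Then $|A|\le\min\{m,nL/y\}$. Put
\[
b=\{s\in A:j\in V_s\},\qquad z_i=\{s\in A:((i,j),s)\in T\}\quad(i\in[n]).
\]
The sets $z_i$ satisfy the hypothesis of Lemma~\ref{lem:compress}. Indeed $|z_i|\le L$, and a
twin of $i$ lies in more than $\eta^{10}L/\lg n\ge2\gamma_\ell L\lceil\lg n\rceil$ of the
column sections declared spread for the entry $(i,j)$. By Lemma~\ref{lem:sort}(a), there are
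at most $L^3$ twins.

The decoder does not know the sets $z_i$, so we reveal a few of them. Say that row $i$
\emph{violates} $b'\subseteq A$ if $|z_i\cap b|\le\eta^2L$ and $|z_i\cap b'|\ge2\eta L$. Let
$X=L^3\sqrt n/\eta^4$, so that $X\ge L^2m/\eta^4$. Sample a set $I$ of rows at rate $1/L$. A
fixed set of at least $4LX$ rows has more than $X$ members in $I$, except with probability
$e^{-X}$. There are at most $n^22^m$ triples $(j,y,b')$. So we can fix $I$ with
$|I|\le2n/L$ such that, for all triples, if $b'$ has at most $X$ violators in $I$ then it has
fewer than $4LX$ violators in all.

The message contains $I$ and the labels of its rows. For every $(j,y)$ it also contains the
message of Lemma~\ref{lem:compress} for $b$ and $(z_i)_{i\in I}$. Its length is
$\tilde O(n+nm/L)=O(n^{3/2}/K)$. The decoder puts $j$ into $V_s'$ when $s$ lies in one of the
sets $b'$ obtained for column $j$.

Each pair $(j,y)$ contributes $O(\eta nL/y)\cdot2y$ incidences to (a). For (b), call $(i,j)$
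exceptional if $i$ violates one of the sets $b'$ obtained for column $j$. There are
$\tilde O(nLX)=K^{O(1)}n^{3/2}$ such entries. For any other entry that meets the hypothesis
of (b), each of the $O(\lg n)$ values of $y$ contributes fewer than $2\eta L$ incidences.
\end{proof}

At each scale $\ell$ we apply the lemma twice.
\begin{enumerate}
\item Take $\eta=\eta_\ell^3$, and let $T$ consist of the column-spread incidences
$((i,j),s)$ with $i\in U_s$. This gives sets $V_s'$. The \emph{column test} of an incidence
is ``$j\in V_s'$'' if it is column-spread, and ``$j\in V_s$'' otherwise.
\item Exchange rows and columns. Take $\eta=\eta_\ell$, and let $T$ consist of the row-spread
incidences that pass the column test. Given the first message, the label of a column
determines the incidences of $T$ in that column, as required. This gives sets $U_s'$. The
\emph{row test} is ``$i\in U_s'$'' if the incidence is row-spread, and ``$i\in U_s$''
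otherwise.
\end{enumerate}
An incidence is \emph{$\ell$-accepted} if it passes both tests at scale $\ell$. An entry is
\emph{damaged} if, for some $\ell$, at least $\rho_\ell L/2$ of its genuine incidences are
not $\ell$-accepted.

\begin{claim}\label{clm:tests}
At most $n^2/K^3$ entries are damaged. If an entry lies in no sample and is not exceptional
in any application of Lemma~\ref{lem:relabel}, then for every $\ell$ it has fewer than
$\rho_\ell L/2$ incidences that are $\ell$-accepted.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:relabel}(a), only $\tilde O(\eta_\ell Ln^2)$ genuine incidences are not
$\ell$-accepted. Since $\eta_\ell/\rho_\ell=K^{-4}$, there are $\tilde O(n^2/K^4)$ damaged
entries.

Now let $e=(i,j)$ be as in the second statement. No $s$ has both $i\in U_s$ and $j\in V_s$.
So an incidence of $e$ with $i\in U_s$ can pass the column test only if it is column-spread.
By the first application of the lemma, at most $\tilde O(\eta_\ell^3L)\le\eta_\ell^2L$ such
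incidences pass it. This bounds the accepted incidences of $e$ that are not row-spread. It
also verifies the hypothesis of Lemma~\ref{lem:relabel}(b) in the second application, so only
$\tilde O(\eta_\ell L)$ row-spread incidences of $e$ are accepted. The total is less than
$\rho_\ell L/2$.
\end{proof}

\subsection{Answering Queries}
\begin{proof}[Proof of Proposition~\ref{prop:core}]
The table has two parts. The first holds the frames of the samples, the six messages, and an
$(n^{3/2}/K)$-patch of the set of full or damaged entries. That set has size at most
$2n^2/K^3$. If $K^C\ge L$, the frames take $O(mn/L)$ bits, so the first part has
$O(n^{3/2}/K)$ bits. The second part holds all labels, in $2nm$ bits.

Let $H$ consist of the entries of $M\cap G$ that are exceptional, lie in a sample, or lie in
a rectangle of this patch. All these rectangles are light, so $|H|\le K^{O(1)}n^{3/2}$. A
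large enough absolute constant $C$ therefore meets all the size bounds.

On a query $x$, read the first part. Then, for each row or column that $x$ exposes in a
sample $s$, read bit $s$ of its label. Since
\[
\sum_s|Q(x)\cap Q_s|\le L|Q(x)|\le LKn^{3/2},
\]
this takes at most $2n^{3/2}/K$ further probes. We can now evaluate both tests at scale
$\ell$ on every $\ell$-usable incidence. Let $Z$ consist of the entries of $G\cap x$ that lie
in a rectangle of the patch, or that have, for some $\ell$, at least $\rho_\ell L/2$
incidences that are both $\ell$-usable and $\ell$-accepted. By Claim~\ref{clm:tests},
$Z\cap M\subseteq H$.

A served entry that is neither full nor damaged belongs to $Z$. If $x$ is light, it has at
most $n^{3/2}/K$ unserved candidates, because the greedy process has stopped. It also has at
most $n^{3/2}/K$ full or damaged entries outside the patch.
\end{proof}

\section{Querying the Sparse Matrix}\label{sec:tiles}
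The set $H$ is somewhat too large to read in full. We store its intersections with certain
sets of entries, called \emph{tiles}, and a query reads only tiles that cover its candidates.
In this section $\delta=S^{-\Theta(1)}$ is at most $1/S$, and $S\le2^{c'\sqrt{\lg n}}$ for a
small enough constant $c'>0$. Thus every factor $2^{O(\lg^2S)}$ below is at most $n^{1/10}$.

\begin{lemma}\label{lem:tiles}
For some $D=2^{O(\lg^2S)}$ there is a family of at most $Dn$ tiles, determined by $G$, such
that every entry lies in at most $D$ tiles, and the candidates of any admissible rectangle
are covered by tiles whose sizes sum to at most $3\delta n^2$.
\end{lemma}
\begin{proof}
Let $d$ be a large constant multiple of $\lg^2(1/\delta)$. We first reduce the number of
rectangles to be handled. Given an admissible $U\times V$, apply Lemma~\ref{lem:round} to its
rows with $\Delta=\delta2^{-d}n/16$. Then apply it to the columns of $U^*\times V$ with
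$\Delta=2^{-d}n/4$. This yields
\[
|U\setminus U^*|\le16S^22^d\sqrt n/\delta\le\delta n,\qquad
|V\setminus V^*|\le\delta n,\qquad|G\cap(U^*\times V^*)|\le2^{-d}n^2.
\]
We make every whole row and every whole column a tile, so the omitted rows and columns cost
at most $2\delta n^2$. The rectangles $U^*\times V^*$ form a family $\mathcal Z$ with
$\lg|\mathcal Z|\le2^{O(d)}$.

A \emph{group} of tiles is one of the following: a single subset of $[n]^2$; the $n$ sets
$\{i\}\times Y$ for a fixed $Y\subseteq[n]$; or the $n$ sets $Y\times\{j\}$ for a fixed $Y$.
Let $R=2^{O(d)}$ be the bound on the number of slice functions in Theorem~\ref{thm:KL} for
$|\Omega|=n^6$. A \emph{system} is a list of at most $R$ groups. It \emph{handles} a
rectangle if some of its tiles, with sizes summing to at most $\delta n^2$, cover the
candidates of the rectangle. We show that for every nonempty
$\mathcal Z'\subseteq\mathcal Z$, some system handles at least half of $\mathcal Z'$.

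There are at most $2^{n^3}$ systems. By Hoeffding's inequality and a union bound, there is a
sequence $(U_z\times V_z)_{z\in[n^4]}$ in $\mathcal Z'$ such that, for every system, the
handled fractions of the sequence and of $\mathcal Z'$ differ by at most $1/4$. On
$\Omega=[n]\times[n]\times[n^4]$, the function
\[
F(i,j,z)=\mathbf 1[(i,j)\in G]\cdot\mathbf 1[i\in U_z]\cdot\mathbf 1[j\in V_z]
\]
has mean at most $2^{-d}$. Theorem~\ref{thm:KL} bounds it by a sum $F'$ of at most $R$ slice
functions with $\mathbb EF'\le2^{-\Omega(\sqrt d)}\cdot6\lg n\le\delta/4$.

Each slice function defines a group. Identifying indicators with sets, $g(i,j)h(z)$ gives the
single tile $g$, while $g(i,z)h(j)$ gives the tiles $\{i\}\times h$, and $g(j,z)h(i)$ gives
the tiles $h\times\{j\}$. For fixed $z$, the support of a slice function is a disjoint union
of tiles from its group. So the candidates of $U_z\times V_z$ are covered by tiles whose
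sizes sum to at most $\sum_{i,j}F'(i,j,z)$. By Markov's inequality, this system handles at
least $3/4$ of the sequence, and hence at least half of $\mathcal Z'$.

Repeating this $\lg|\mathcal Z|+1$ times handles all of $\mathcal Z$ with $2^{O(d)}$ groups.
Each group consists of at most $n$ disjoint tiles, which gives the stated bounds.
\end{proof}

\begin{proposition}\label{prop:H}
Let $H\subseteq G$ with $|H|\le Pn^{3/2}$, where $1\le P\le S^{O(1)}$. There are a set $W$ of
at most $n^2/S^3$ entries and a table of $n^{3/2}2^{O(\lg^2S)}$ bits such that, given an
admissible rectangle $x$, $O(n^{3/2}/S)$ deterministic probes determine $W$ and
$(H\cap x)\setminus W$.
\end{proposition}
\begin{proof}
Take the tiles of Lemma~\ref{lem:tiles} for $\delta=1/(PS^5)$, and start with $W=\emptyset$.
While some tile $\tau$ contains more than $PS^3|\tau|/\sqrt n$ elements of $H\setminus W$,
add $\tau$ to $W$. Each element of $H$ is counted in at most one step, so
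$|W|\le|H|\sqrt n/(PS^3)\le n^2/S^3$.

For every tile $\tau$, store the list of $(H\setminus W)\cap\tau$. This takes
$O(DPn^{3/2}\lg n)$ bits in total. A directory records the address and length of each list,
and whether the tile was added to $W$. It has $O(Dn\lg n)=O(n^{3/2}/S)$ bits. A query reads
the directory and the lists of the tiles in the cover of $G\cap x$. These lists have
$O(\delta n^2\cdot PS^3\lg n/\sqrt n)=O(n^{3/2}/S)$ bits.
\end{proof}

\section{Upper Bounds for the Boolean Matrix-Vector Problem}\label{sec:ub}
We now combine the two propositions. First we supply the frames. Let $C$ be the constant of
Proposition~\ref{prop:core}, and put $K_0=S^2$ and $K_{k+1}=K_k^{C+2}$.

\begin{lemma}\label{lem:frames}
There are families $\mathcal F_0,\dots,\mathcal F_3$ such that $\mathcal F_k$ satisfies the
hypothesis of Proposition~\ref{prop:core} with $K=K_k$, and every admissible rectangle is
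contained in $y_0\cup y_1\cup y_2\cup y_3$ for some $y_k\in\mathcal F_k$.
\end{lemma}
\begin{proof}
Let $\Delta_k=K_k\sqrt n/4$. Apply Lemma~\ref{lem:round} with $\Delta_k$ to a rectangle with
at most $K_{k-1}n^{3/2}$ candidates. This omits at most $4n/K_{k-1}^{C+1}$ rows (or columns),
the rounded set is described by $\tilde O(\sqrt n)$ bits, and the new rectangle has at most
$K_kn^{3/2}$ candidates.

Given an admissible $U\times V$, round its rows with $\Delta_2$ to get $U^*$, and let
$U'=U\setminus U^*$. Round the columns of $U'\times V$ with $\Delta_1$ to get $V_1^*$, and
those of $U^*\times V$ with $\Delta_3$ to get $V_3^*$. The rectangles
\[
y_0=U'\times(V\setminus V_1^*),\quad y_1=U'\times V_1^*,\quad
y_2=U^*\times(V\setminus V_3^*),\quad y_3=U^*\times V_3^*
\]
cover $U\times V$, and $y_k$ has at most $K_kn^{3/2}$ candidates. Each side of $y_k$ is a
rounded set or has at most $4n/K_k^{C+1}$ elements. So $y_k$ is described by
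$\tilde O(\sqrt n+n/K_k^{C+1})\le n/K_k^C$ bits. Let $\mathcal F_k$ be the family of all
rectangles $y_k$ that arise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sys}]
Replace $S$ by the least power of two above $S\lg^{c_1}n$. If $c$ is small enough, our
assumptions on $S$ now hold. By Lemma~\ref{lem:lister}, it suffices to give a systematic
lister with cost $O(n^{3/2}/S)$ and redundancy $n^{3/2}2^{O(\lg^2S)}$.

\medskip\noindent\textbf{Preprocessing.}
Store the patch that defines $G$. Store the four tables of Proposition~\ref{prop:core} for
$\mathcal F_0,\dots,\mathcal F_3$, and let $H\subseteq M\cap G$ be the union of the four
corresponding sets. Then $|H|\le S^{O(1)}n^{3/2}$. Store the table of
Proposition~\ref{prop:H} for $H$, and an $(n^{3/2}/S)$-patch of the resulting set $W$. The
total size is as claimed.

\medskip\noindent\textbf{Answering queries.}
Given a rectangle $x$, proceed as follows.
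\begin{enumerate}
\item Read the patch that defines $G$ and the patch of $W$. This reveals $M$ on their
rectangles. If $x$ is not admissible, fail.
\item Find $y_0,\dots,y_3$ as in Lemma~\ref{lem:frames}. Apply Proposition~\ref{prop:core} to
each rectangle $x\cap y_k$, and let $Z$ be the union of the four outputs.
\item Compute $W$ and $(H\cap x)\setminus W$. Since $Z\cap M=Z\cap H$, this reveals $M$ on
$Z\setminus W$.
\item If more than $9n^{3/2}/S$ entries of $x$ are still unknown, fail. Otherwise probe them
in $M$ and return $M\cap x$.
\end{enumerate}
The cost is $O(n^{3/2}/S)$, and any returned answer is correct. Suppose that $x$ is light.
Then $x$ is admissible and each $x\cap y_k$ is light, so at most $8n^{3/2}/S$ candidates of
$x$ lie outside $Z$. At most $n^{3/2}/S$ entries of $W\cap x$ lie outside the patch of $W$.
All other entries of $x$ are known, so the algorithm does not fail.
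\end{proof}

\subsection{Reducing the Redundancy to One Bit}
A large light rectangle is cheaper to describe than to store entry by entry. The space saved
in this way can hold the tables above.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=2^{\lfloor c'\sqrt{\lg n}\rfloor}$, so that the systematic lister above has
redundancy $O(n^{1.7})$. Let $t=n^{3/2}/S$ and $k_0=\lfloor\sqrt n/S^2\rfloor$. Run the
greedy construction of a $t$-patch of $[n]^2$, but stop if it reaches $k_0$ rectangles. Let
$k$ be the number of rectangles chosen. One bit records whether $k=0$, in which case $M$
follows verbatim.

If $k\ge1$, we store $k$ and the $k$ rectangles with their ones, followed by the values of
the uncovered entries in row-major order. More than $kt$ entries are covered, so this takes
at most
\[
n^2-kt+O(kn\lg^2n)\le n^2-kt/2
\]
bits. Reading the rectangles costs $O(n^{3/2}/S)$ probes, after which any entry of $M$ costs
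at most one probe.

If $k<k_0$, including the case $k=0$, every light rectangle has at most $t$ uncovered
entries. The lister probes the uncovered entries of the query if there are at most $t$, and
fails otherwise. If $k=k_0$, we have $\Omega(n^2/S^3)=\Omega(n^{1.9})$ spare bits. We use
them for the redundancy of the systematic lister, and simulate that lister. In both cases we
have a lister of cost $O(n^{3/2}/S)$ in $n^2+1$ bits, and Lemma~\ref{lem:lister} completes
the proof.
\end{proof}

\subsection{Sparse Query Vectors}
\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Lemma~\ref{lem:lister} now calls the lister only on rectangles with at most
$n^{1-\varepsilon}$ columns. Choose $S=n^{\Theta(\varepsilon)}$ small enough that
$S\le n^{1/c_2}$ and that the number $\delta=1/(PS^5)$ in Proposition~\ref{prop:H} is at
least $n^{-\varepsilon}$. For these rectangles, the $n$ whole columns satisfy the conclusion
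of Lemma~\ref{lem:tiles} with $D=1$. The assumption $S\le2^{c'\sqrt{\lg n}}$ served only to
construct the tiles and to bound $D$. So we get a systematic lister for these rectangles with
cost $O(n^{3/2}/S)$ and redundancy $S^{O(1)}n^{3/2}\le n^{1.6}$. The proof of
Theorem~\ref{thm:main} then applies unchanged.
\end{proof}

\paragraph{Comment on polynomial savings.}
Every loss in our construction is polynomial in $S$, except for the factor $D$ that comes
from Theorem~\ref{thm:KL}. If that theorem held with $2^{-\Omega(d)}$ in place of
$2^{-\Omega(\sqrt d)}$, we could take $d=O(\lg S)$ in Lemma~\ref{lem:tiles}. The same proof
would then give query time $n^{3/2-\Omega(1)}$ for all vectors, with $n^2+1$ bits. Kelley and
Lyu~\cite{KL} remark that they know of no obstruction to substantially better parameters. We
have neither proved nor refuted this strengthening.

\end{document}
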